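\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cP}{{\cal P}}
\begin{document}

\begin{titlepage}
\begin{center}
{\large\bf ANOMALY-FREE TOMONAGA-SCHWINGER EQUATIONS\\[2mm]
IN SEMICLASSICAL GRAVITY}
\vskip 1cm
Claude. Autonomous unpublished manuscript
\end{center}
\vskip 2cm
\begin{center}
{\bf Abstract}
\end{center}
\begin{quote}
We prove that the Tomonaga-Schwinger equations of semiclassical gravity are
consistent for a free scalar field on a closed space of any dimension. No
assumption about anomalies in full quantum gravity is needed. The
Hamiltonians are self-adjoint operators on one Fock space and depend on the
hypersurface only through its metric and extrinsic curvature. Their Schwinger
term is cancelled exactly by an explicit, locally renormalised zero-point
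energy. The evolution between any two Cauchy surfaces is unitary and, phase
included, independent of the foliation. The known no-go theorems are avoided
because the field operators vary with the hypersurface. This variation is
necessary: in three space dimensions the Hadamard representation of the Cauchy
data determines, and is determined by, the metric and the extrinsic curvature.
\end{quote}
\end{titlepage}

\section{Introduction}

Canonical quantum gravity has no external time, and it must therefore explain
how the time evolution of ordinary quantum fields comes about. The usual
explanation expands the Wheeler-DeWitt equation in the gravitational constant.
One finds a Hamilton-Jacobi equation for the geometry, followed by one
Schr\"odinger equation for the matter fields for every lapse function. These
Tomonaga-Schwinger equations form an overdetermined system.

Giulini and Kiefer \cite{GK} showed that the formal integrability conditions
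of this system are the momentum constraints. They pointed out that Schwinger
terms in the matter sector can violate these conditions, and they obtained
consistency under the hypothesis that the full theory is free of anomalies. In
two-dimensional flat spacetime the problem is solved: Kucha\v{r} \cite{Ku}
cancelled the Schwinger term by an ``anomaly potential'', and Torre and
Varadarajan \cite{TV1} constructed the evolution rigorously. In higher
dimensions the evolution is in general not unitary in a fixed representation
of the field \cite{He,TV2}. Unitary maps do exist between representations that
vary with the hypersurface \cite{Va,AA}, but this does not by itself provide
Hamiltonians which are functionals of the hypersurface geometry and obey the
integrability conditions. A flat connection of this kind was postulated in
\cite{St}, and many-fingered time is still described as an open difficulty in
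\cite{GP}.

The purpose of this paper is to settle the question for a free scalar field in
any dimension. First, we construct Hamiltonians that depend only on the metric
and the extrinsic curvature and satisfy all integrability conditions without
anomaly. This removes the hypothesis of \cite{GK} at the order of the
Tomonaga-Schwinger equations, and it supplies an anomaly potential for curved
spacetimes of arbitrary dimension. Second, we integrate the equations and show
that the propagator is unitary and does not depend on the foliation, not even
by a phase. Third, we determine when two hypersurfaces carry equivalent
representations of the field.

Section~2 recalls the semiclassical equations and constructs canonical
variables adapted to the hypersurface. In section~3 we compute the Schwinger
term and cancel it. Section~4 treats finite evolution and unitary equivalence.
The last section discusses the consequences and the limits of the results.

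\section{The r\^ole of the extrinsic curvature in the semiclassical expansion}

Let $\Sigma$ be a closed connected manifold of dimension $d$, the physical case
being $d=3$. We set $\hbar=c=1$ and fix a unit of mass. The leading order of
the semiclassical expansion is a diffeomorphism invariant solution
$S_0[h_{ab}]$ of the Hamilton-Jacobi equation. It defines
$K_{ab}=-\frac12G_{abcd}\,\delta S_0/\delta h_{cd}$, where $G_{abcd}$ is the
DeWitt metric. At the next order the matter state obeys \cite{GK}
\be
 i\chi^N\psi={\cal H}_m^N\psi,\qquad
 \chi^N=-2\int_\Sigma NK_{ab}\frac{\delta}{\delta h_{ab}}, \label{TS}
\ee
for every lapse $N$, together with the momentum constraints. We take for the
matter a real field with $(\Box-m^2)\phi=0$. The constant $m^2$ may have either
sign or vanish.

The flows of the $\chi^N$ sweep out solutions of Einstein's equations
\cite{Ge}. We therefore consider a globally hyperbolic spacetime $\cal M$ and
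the space $\cal E$ of embeddings $X$ of $\Sigma$ as a smooth spacelike Cauchy
surface. Smoothness on $\cal E$ means smoothness along finite-dimensional
families. Let $\delta_N$ be the normal deformation with lapse $N$, and
$\delta_Y$ the tangential deformation with shift $Y$. Their commutators are
\cite{HKT}
\be
 [\delta_N,\delta_{N'}]=\delta_{N'\,{\rm grad}N-N\,{\rm grad}N'},\quad
 [\delta_Y,\delta_N]=-\delta_{Y(N)},\quad
 [\delta_Y,\delta_{Y'}]=-\delta_{[Y,Y']}. \label{alg}
\ee
One always has $\delta_Nh_{ab}=-2NK_{ab}$. On an Einstein spacetime with
cosmological constant $\Lambda$ and $d\geq2$ one also has
\be
 \delta_NK_{ab}=-D_aD_bN+N\Big(R_{ab}+KK_{ab}-2K_{ac}K^c{}_b
 -\frac{2\Lambda}{d-1}h_{ab}\Big), \label{ADM}
\ee
where $K=h^{ab}K_{ab}$. On functionals of $(h_{ab},K_{ab})$ the vector field
$\chi^N$ acts as $\delta_N$. Our construction works on any $\cal M$, and even
if $m^2$ is a smooth real function on $\cal M$. Eq.~(\ref{ADM}) and the
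constancy of $m^2$ are needed only to express the result through
$(h_{ab},K_{ab})$.

A remark on time functions is in order. By (\ref{alg}) the $\chi^N$ do not
commute. In \cite{GK} commuting fields are obtained by projecting them to
superspace, but this step needs a correction. The derivative of the total
volume along $\chi^N$ is $-\int NK\sqrt h$, and $\delta_Y$ changes this by
$\int Y(N)K\sqrt h$. Hence $\chi^N$ does not project unless $K\,dN=0$.
Commuting fields do exist on the Cauchy surfaces of each spacetime. One can
write ${\cal M}=\mathbb R\times\Sigma$ with metric $-N_0^2dt^2+h_t$ and with
Cauchy surfaces $t={\rm const}$ \cite{BS}. The spacelike Cauchy surfaces are
then exactly the spacelike graphs $X_\tau(x)=(\tau(x),x)$, and every
$X\in\cal E$ is uniquely of the form $X_\tau\circ f$ with
$f\in{\rm Diff}\Sigma$. The fields $\delta/\delta\tau(x)$ commute. They are
combinations of the $\delta_N$ and $\delta_Y$ with coefficients that depend on
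the hypersurface.

We now turn to the matter field. We treat the whole family of classical fields
with squared masses $m^2+\mu^2$, $\mu\in\mathbb R$. Only the member $\mu=0$
will be quantised; the others serve to define the zero-point energy.

All one-particle operators act on half-densities on $\Sigma$. Their space $L^2$
requires no metric, and ${\rm Diff}\Sigma$ acts on it unitarily by pull-back.
We write $\bar P$, $P^T$ and $P^*$ for the complex conjugate, the transpose and
the adjoint of $P$. Let $\cP^n$ denote the classical pseudodifferential
operators of order $n$ with parameter $\mu$. Their symbols have expansions in
terms which are jointly homogeneous in the covector $k$ and in $\mu$. We use
the following standard facts \cite{Sh,LP}.
\begin{itemize}
\item[(i)] Orders add and principal symbols $\sigma$ multiply under
composition. The derivative $\partial_\mu$ lowers the order by one.
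\item[(ii)] If $P\in\cP^n$ with $n<-d$, then $P(\mu)$ is of trace class, and
$\Tr P(\mu)\sim\sum_{j\geq0}c_j\mu^{n+d-j}$ for $\mu\to+\infty$. The expansion
may be differentiated. The trace of a commutator vanishes if the two orders add
up to less than $-d$.
\item[(iii)] The powers of $E=(-\Delta_h+1+\mu^2)^{1/2}$ satisfy
$E^s\in\cP^s$, depend smoothly on $h_{ab}$, and have principal symbol
$\epsilon^s$, where $\epsilon=(h^{ab}k_ak_b+\mu^2)^{1/2}$.
\end{itemize}
Fact (iii) follows from the corresponding property of the resolvent with two
parameters $(\mu,\nu)$ by integrating its symbol in
$E^{-s}=\frac2\pi\sin\frac{\pi s}2\int_0^\infty\nu^{1-s}(E^2+\nu^2)^{-1}d\nu$,
$0<s<2$.

Suppose that for each $X$ a linear canonical transformation $W_X$ maps the
Cauchy data $(\phi,\pi)$ to a complex half-density $z=(q+ip)/\sqrt2$. The field
equation then takes the form
\be
 i\,d\begin{pmatrix}z\\ \bar z\end{pmatrix}
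 ={\sf A}\begin{pmatrix}z\\ \bar z\end{pmatrix},\qquad
 {\sf A}=\begin{pmatrix}b&v\\-\bar v&-\bar b\end{pmatrix},\qquad
 b^*=b,\quad v^T=v. \label{cl}
\ee
Here $d$ is the exterior derivative on $\cal E$, and $b$ and $v$ are
operator-valued one-forms. We denote their values on $\delta_N$ and $\delta_Y$
by $b_N$, $b_Y$ and so on, and we write
$(b\wedge v)(\xi,\eta)=b_\xi v_\eta-b_\eta v_\xi$. The operator $v$ will create
pairs. Since the Cauchy data of a solution are a function of $X$, we have
$i\,d{\sf A}={\sf A}\wedge{\sf A}$ for every $\mu$, that is,
\begin{align}
 i\,db&=b\wedge b-v\wedge\bar v, \label{fb}\\
 i\,dv&=b\wedge v-v\wedge\bar b. \label{fv}
\end{align}
We call $W$ covariant if $W_{X\circ f}f^*=f^*W_X$ for all
$f\in{\rm Diff}\Sigma$. In this case $\delta_Yz$ is the Lie derivative
${\cal L}_Yz$, so that
\be
 b_Y=i{\cal L}_Y,\qquad v_Y=0. \label{tan}
\ee

We claim that \emph{for every integer $j\geq0$ there is a covariant $W$ such
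that, for all lapse functions simultaneously,}
\be
 b_N\in\cP^1,\qquad\sigma(b_N)=N\epsilon,\qquad v_N\in\cP^{-j}. \label{ind}
\ee
The proof is an iterated adiabatic diagonalisation. For one given time
evolution this method is well known; Langmann and Mickelsson \cite{LM} used it
for Dirac fields in external potentials. The new point is that one
transformation serves all lapses.

For $j=0$ we define $W^{(0)}$ by $q=E^{1/2}h^{1/4}\phi$ and
$p=E^{-1/2}h^{-1/4}\pi$. Hamilton's equations are
\be
 \delta_N\phi=\frac{N\pi}{\sqrt h},\qquad
 \delta_N\pi=-\sqrt h\,V_N\phi,\qquad V_N=-D_aND^a+N(m^2+\mu^2). \label{ham}
\ee
We transfer $V_N$, like $\Delta_h$, to half-densities by means of $h^{1/4}$.
Then $\delta_Nq=A_Np+C_Nq$ and $\delta_Np=-B_Nq-C_N^Tp$, with
\begin{gather*}
 A_N=E^{1/2}NE^{1/2},\qquad B_N=E^{-1/2}V_NE^{-1/2},\\
 C_N=(\delta_NE^{1/2})E^{-1/2}-\tfrac12E^{1/2}NKE^{-1/2}.
\end{gather*}
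In terms of $z$ this gives
\[
 b_N=\tfrac12(A_N+B_N)+\tfrac i2(C_N-C_N^T),\qquad
 v_N=\tfrac12(B_N-A_N)+\tfrac i2(C_N+C_N^T).
\]
The identity
\be
 V_N-ENE=N(m^2-1)+\tfrac12(\Delta_hN)+\tfrac12[E,[E,N]]\in\cP^0 \label{VE}
\ee
shows that $B_N-A_N\in\cP^{-1}$. Since $C_N\in\cP^0$, (\ref{ind}) holds with
$j=0$. From $\delta_N\epsilon=NK^{ab}k_ak_b/\epsilon$ we also find
\be
 \sigma(v_N)=\frac{iN}{2}\Big(\frac{K^{ab}k_ak_b}{\epsilon^2}-K\Big).
 \label{v0}
\ee

Now assume (\ref{ind}) for some $j$, and evaluate (\ref{fv}) on
$(\delta_N,\delta_1)$, where the index $1$ refers to unit lapse. The commutator
of these two fields is tangential, and $v$ vanishes on it by (\ref{tan}). Thus
\[
 i(\delta_Nv_1-\delta_1v_N)=b_Nv_1+v_1\bar b_N-b_1v_N-v_N\bar b_1 .
\]
The left-hand side has order $-j$. The symbol of order $1-j$ of the right-hand
side is $2\epsilon(N\sigma(v_1)-\sigma(v_N))$. Therefore
\be
 \sigma(v_N)=N\sigma(v_1). \label{key}
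\ee
The closure of normal deformations on diffeomorphisms thus reduces the problem
to a single lapse.

Put
\be
 y=\tfrac12E^{-1/2}v_1E^{-1/2}=y_{\rm R}+iy_{\rm I}\in\cP^{-j-1}, \label{y}
\ee
where $y_{\rm R}$ and $y_{\rm I}$ are real and symmetric. For a real symmetric
operator $w$ and a constant $\zeta$ of modulus one, let
$F(w,\zeta)z=z+iw(z+\zeta\bar z)$. Up to a constant rotation of the phase of
$z$, this is the map $(q,p)\mapsto(q,p+2wq)$. It is therefore canonical, with
inverse $F(-w,\zeta)$. We replace $W$ by $FW$, where
$F=F(y_{\rm R},-i)F(y_{\rm I},1)$. Covariance is preserved because $\delta_1$
is diffeomorphism invariant.

Up to operators in $\cP^{-2j-2}$ one has
$Fz=z+i(y_{\rm R}+y_{\rm I})z+y\bar z$. The new generator is
$F{\sf A}F^{-1}+i(dF)F^{-1}$. Modulo $\cP^{-j-1}$ it differs from $\sf A$ only
by the commutator of $F-1$ with the diagonal part of $\sf A$. Hence
$\sigma(b_N)$ is unchanged, and $v_N$ is replaced by
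\[
 v_N-b_Ny-y\bar b_N \quad\mbox{modulo }\cP^{-j-1}.
\]
By (\ref{key}) and (\ref{y}) the symbol of order $-j$ of this expression
vanishes. This proves the claim.

From now on $W$ is the result of $r$ steps, where $r$ is the smallest integer
with
\be
 r>d/2+1. \label{r}
\ee
For $d=3$ three steps suffice. The operators $W$, $b$ and $v$ involve only
finitely many normal derivatives of the metric and of $m^2$ at the
hypersurface. On an Einstein spacetime with constant $m^2$, (\ref{ADM}) turns
them into functionals of $(h_{ab},K_{ab})$, which are the same for all such
spacetimes with given $\Lambda$ and $m^2$.

\section{Anomalies}

Let $\cal F$ be the bosonic Fock space over $L^2$, with vacuum $|0\rangle$ and
annihilation operator $a$. We represent the Cauchy data on $X$ by
\be
 (\hat\phi,\hat\pi)_X=W_X^{-1}a \label{rep}
\ee
and call this representation $\rho_X$. Whenever $W$, $b$ or $v$ enters an
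operator on $\cal F$ or an ordinary trace without an explicit argument, it is
taken at $\mu=0$. The normal ordered generator of (\ref{cl}) is the one-form
\[
 Q=a^*ba+\tfrac12\left(a^*va^*+a\bar va\right),
\]
where integration against the kernels is understood.

Each $Q_\xi$ is symmetric on the span $\cal D$ of the vectors
$a^*(f_1)\cdots a^*(f_n)|0\rangle$ with smooth $f_i$. Indeed, by (\ref{r}) both
$Ev$ and $vE$ are Hilbert-Schmidt, so that the kernel of $v$ lies in the
Sobolev space ${\sf H}^1(\Sigma\times\Sigma)$. Call a vector \emph{regular} if
its $n$-particle components $\Phi_n$ lie in ${\sf H}^1(\Sigma^n)$ and
$\|a^*Ea\,\Phi_n\|$ decreases exponentially with $n$. On each component the
bounds on $Q_\xi$ grow at most linearly with $n$. Hence regular vectors belong
to the domain of the closure of $Q_\xi$. They include $Q_\eta{\cal D}$, so that
commutators are defined on $\cal D$.

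The canonical commutation relations give
\begin{align*}
 [a^*b_\xi a,\,a^*b_\eta a]&=a^*[b_\xi,b_\eta]a,\\
 [a^*b_\xi a,\,\tfrac12a^*v_\eta a^*]
   &=\tfrac12a^*(b_\xi v_\eta+v_\eta\bar b_\xi)a^*,\\
 [\tfrac12a\bar v_\xi a,\,\tfrac12a^*v_\eta a^*]
   &=a^*v_\eta\bar v_\xi a+\tfrac12\Tr(v_\eta\bar v_\xi).
\end{align*}
Together with (\ref{fb}) and (\ref{fv}) they yield
\be
 Q\wedge Q=i\,dQ-\tfrac12\Tr(v\wedge\bar v). \label{schw}
\ee
The last term is the Schwinger term. It is finite, and it is the only
obstruction to the integrability of $i\,d\psi=Q\psi$.

For finitely many degrees of freedom one would add the zero-point energy
$\frac12\Tr b$ to $Q$. The trace of (\ref{fb}) would then cancel the Schwinger
term, because $\Tr(b\wedge b)=0$. In field theory $\Tr b$ diverges, and no
extension of the trace to all ordinary pseudodifferential operators vanishes on
commutators. Here the parameter $\mu$ helps. Let $\ell=d+3$. For $P\in\cP^2$
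the operator $\partial_\mu^\ell P$ has order $-d-1$, and we define
\be
 T(P)=\frac{(-1)^\ell}{(\ell-1)!}\;\mathop{\rm f.p.}_{\kappa\to\infty}
 \int_0^\kappa d\mu\;\mu^{\ell-1}\,\Tr\partial_\mu^\ell P(\mu). \label{T}
\ee
By (ii) the integral is a sum of positive powers of $\kappa$, a multiple of
$\log\kappa$, a constant, and a remainder tending to zero. The finite part
f.p.\ is the constant. The device of differentiating with respect to a
parameter before taking the trace is that of Melrose \cite{Me} and of Lesch and
Pflaum \cite{LP}. Physically, (\ref{T}) is a continuous version of the
Pauli-Villars subtraction \cite{PV}.

The functional $T$ is linear, real on symmetric families, and invariant under
conjugation with diffeomorphisms. It commutes with variations of $X$, since the
expansion in (ii) depends smoothly on the symbol. Moreover,
\be
 T(P)=\Tr P(0)\quad(P\in\cP^{-d-1}),\qquad
 T([P,P'])=0\quad(P,P'\in\cP^1). \label{Tprop}
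\ee
The first equation follows by $\ell$ partial integrations, because
$\partial_\mu^j\Tr P(\mu)=O(\mu^{-1-j})$. For the second, Leibniz' rule writes
$\partial_\mu^\ell[P,P']$ as a sum of commutators of total order $-d-1$. The
integrand of (\ref{T}) then vanishes by (ii).

We now define the Hamiltonians by
\be
 \hat H=a^*ba+\tfrac12\left(a^*va^*+a\bar va\right)+\tfrac12T(b). \label{H}
\ee
Applying $T$ to (\ref{fb}), and using (\ref{Tprop}) and
$v\wedge\bar v\in\cP^{-2r}\subset\cP^{-d-1}$, we obtain
\be
 i\,dT(b)=-\Tr(v\wedge\bar v). \label{dT}
\ee
With (\ref{schw}) this gives $\hat H\wedge\hat H=i\,d\hat H$, which is our
first result:

\medskip\noindent
{\bf (A)} \emph{The operators $\nabla_\xi=\delta_\xi+i\hat H_\xi$ satisfy
\be
 [\nabla_\xi,\nabla_\eta]=\nabla_{[\xi,\eta]} \label{flat}
\ee
on $\cal D$ for all hypersurface deformations $\xi,\eta$. They thus represent
(\ref{alg}) without any Schwinger term. On Einstein spacetimes $\hat H_N$
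depends only on $N$, $h_{ab}$ and $K_{ab}$. Consequently, for every solution
$S_0$, the equations (\ref{TS}) with ${\cal H}_m^N=\hat H_N$ and the momentum
constraints satisfy all their integrability conditions.}
\medskip

Since $b_Y$ does not depend on $\mu$, we have $T(b_Y)=0$ and
$\hat H_Y=a^*i{\cal L}_Ya$. The equation $\nabla_Y\psi=0$ therefore expresses
invariance under simultaneous diffeomorphisms of the geometry and the field, as
the momentum constraint should.

Two properties justify calling (\ref{H}) a quantisation of the original
equations. First, (\ref{cl}) and (\ref{rep}) imply
\be
 [\nabla_N,\hat\phi]=\frac{N\hat\pi}{\sqrt h},\qquad
 [\nabla_N,\hat\pi]=\sqrt h\,\big(D_a(ND^a\hat\phi)-Nm^2\hat\phi\big).
 \label{heis}
\ee
These are the relations obeyed by the formal operator
$\chi^N+i{\cal H}_m^N$.

Second, the subtraction in (\ref{T}) is local. Use a partition of unity, and
let $p(x,k,\mu)$ be the symbol of $P$ in a chart. Then $T(P)$ is the
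$x$-integral of a linear functional of $p(x,\cdot,\cdot)$. If the order is less
than $-d$, this functional equals $(2\pi)^{-d}\int p(x,k,0)\,d^dk$. The same is
true of the finite part of the last integral, cut off at $|k|=\kappa$. The two
functionals can thus differ only through the homogeneous terms of $p$ of degree
at least $-d$, and these terms also determine the divergent part of the cut-off
integral. For $P=b_N$ they are built from finitely many derivatives of $N$ and
of the geometry at $x$. Hence $\frac12T(b_N)$ is the cut-off zero-point energy
minus local counterterms. For a flat slice of a flat torus with $m=N=1$, for
example, one has $b_1=E$ and $v_1=0$. Poisson summation then shows that
$\frac12T(b_1)$ is the Casimir energy plus a multiple of the volume.

The argument for anomalies in \cite{GK} rests on the Schwinger term of Boulware
and Deser \cite{BD} in the commutator of the energy and momentum densities.
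That result concerns the stress tensor in one fixed Lorentz covariant
representation. It does not apply to (\ref{H}), which also contains the
variation of the representation (\ref{rep}). Because $v_Y=0$, the mixed
commutator in (\ref{schw}) has no Schwinger term at all. The one in the
commutator of two normal deformations is cancelled by $\frac12T(b)$, which
plays the r\^ole of the two-dimensional anomaly potential \cite{Ku,TV1,To}.

Related phase problems occur elsewhere. For Dirac fields in an external
potential, Deckert and Merkl \cite{DM} implement the evolution between Cauchy
surfaces on varying Fock spaces, up to a phase. Buchholz and Fredenhagen
\cite{BF} construct causal scattering operators for local deformations of the
Minkowski metric. On one given spacetime one could also fix all phases by
referring every hypersurface to a chosen initial one. The generators would then
depend on that choice, and no such choice is available in (\ref{TS}). The
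potential $\frac12T(b)$ is computed from the hypersurface alone.

\section{Foliations}

We now integrate the equation $i\,d\psi=\hat H\psi$. Throughout this section
$\mu=0$, except inside $T$.

We first note that the space of Cauchy surfaces is connected and simply
connected. Choose a smooth function $\varrho$ with $0\leq\varrho'\leq1$, such
that $\varrho(s)=s$ for $s\leq-s_0$ and $\varrho(s)=0$ for $s\geq s_0$. Given a
compact family of spacelike graphs $\tau$, put $\tau_t=t+\varrho(\tau-t)$. Then
$d\tau_t=\varrho'd\tau$, and $|\tau_t-\tau|\leq s_0$ wherever $\varrho'\neq0$.
For small $s_0$ the condition $N_0^2|d\tau|^2<1$ for a spacelike graph is
therefore preserved. As $t$ decreases from large positive to large negative
values, the family contracts to a single surface $t={\rm const}$.

Fix an initial embedding $X_0$, and write the classical evolution as
$z(X)=\alpha z(X_0)+\beta\bar z(X_0)$. Up to a pull-back by a diffeomorphism,
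it is obtained by solving (\ref{cl}) along a path. This is a symmetric
hyperbolic system. Its propagator is therefore bounded and strongly continuous
on every Sobolev space, and so is the unitary propagator $u(t,s)$ of $b$ alone
\cite{Ta}. Duhamel's formula reads
\[
 \beta(t)=-i\int_0^tu(t,s)\,v\,\bar\alpha(s)\,ds,\qquad
 \alpha(t)=u(t,0)-i\int_0^tu(t,s)\,v\,\bar\beta(s)\,ds .
\]
It shows that $\beta$ and $\alpha-u$ raise the Sobolev order by $r$. In
particular, $\beta$ is Hilbert-Schmidt. Since the evolution is canonical,
\[
 \alpha^*\alpha=1+\beta^T\bar\beta,\qquad \alpha\alpha^*=1+\beta\beta^*,\qquad
 \alpha^*\beta=\beta^T\bar\alpha .
\]
Hence $\alpha$ is invertible with $\|\alpha^{-1}\|\leq1$, and
$Z=\beta\bar\alpha^{-1}$ satisfies $Z^T=Z$ and $\|Z\|<1$. The operator
$\alpha^{-1}$ preserves smoothness, because $\alpha-u$ gains $r$ derivatives.
We may thus differentiate $Z$ on smooth half-densities, and (\ref{cl}) gives
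\be
 i\,dZ=v+bZ+Z\bar b+Z\bar vZ. \label{ric}
\ee

The operator $Z$ is symmetric and maps $L^2$ to ${\sf H}^r$. By (\ref{r}) its
kernel is locally bounded in ${\sf H}^s(\Sigma\times\Sigma)$ for some $s>1$. It
is also weakly continuous in $X$, and hence continuous in
${\sf H}^1(\Sigma\times\Sigma)$ by Rellich's theorem. The right-hand side of
(\ref{ric}) is therefore continuous in the Hilbert-Schmidt norm, and $Z$ is
continuously differentiable in that norm.

Consider the Gaussian vector
\[
 \Omega(X)=e^{\lambda(X)}\exp\big(\tfrac12a^*Z(X)a^*\big)|0\rangle .
\]
Its components decrease exponentially because $\|Z\|<1$. It is regular because
$a^*Ea\,\Omega=\frac12a^*(EZ+ZE)a^*\,\Omega$. Using $a\Omega=Za^*\Omega$, one
finds that $i\,d\Omega=\hat H\Omega$ is equivalent to (\ref{ric}) together with
\be
 i\,d\lambda=\vartheta,\qquad
 \vartheta=\tfrac12T(b)+\tfrac12\Tr(\bar vZ). \label{lam}
\ee
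From (\ref{fv}) and (\ref{ric}) we compute
\begin{align*}
 i\,d\Tr(\bar vZ)&=\Tr\big((\bar v\wedge b-\bar b\wedge\bar v)Z\big)
 -\Tr\big(\bar v\wedge(v+bZ+Z\bar b+Z\bar vZ)\big)\\
 &=\Tr(v\wedge\bar v).
\end{align*}
The cyclic permutations used here are allowed, since $v$, $Z$ and their
products with $b$ or $\bar b$ are Hilbert-Schmidt. By (\ref{dT}), $\vartheta$
is closed. It vanishes on tangential deformations. It is also invariant under
${\rm Diff}\Sigma$, which acts on $b$, $v$ and $Z$ by conjugation. It thus
descends to the simply connected space of Cauchy surfaces. Hence (\ref{lam})
has a unique diffeomorphism invariant solution with $\lambda(X_0)=0$. Since
$\hat H$ is symmetric and diffeomorphisms act unitarily, $\Omega(X)$ has norm
one.

We use Shale's theorem \cite{Sa}: a bounded linear canonical transformation is
unitarily implementable on $\cal F$ if and only if its antilinear part is
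Hilbert-Schmidt. The operators $a_X=\alpha^*a-\beta^Ta^*$ annihilate
$\Omega(X)$. There is therefore a unique unitary $U(X)$ with
\[
 U(X)\,a\,U(X)^{-1}=a_X,\qquad U(X)|0\rangle=\Omega(X).
\]
By (\ref{cl}) one has $[\nabla_\xi,a_X]=0$. For $\Phi\in\cal D$ the vector
$U(X)\Phi$ is a polynomial in smoothly smeared $a_X$ and $a_X^*$, applied to
$\Omega(X)$. It is thus regular and annihilated by all $\nabla_\xi$. Along any
path, another solution has constant scalar product with all these vectors, so
it is determined by its initial value.

The same construction, with $b_\xi$ and $v_\xi$ frozen at one hypersurface,
gives solutions $\Phi(t)$ of $i\dot\Phi=\hat H_\xi\Phi$ of constant norm, for
all real $t$ and all $\Phi(0)\in\cal D$. If $\hat H_\xi^*\Phi'=\pm i\Phi'$,
then $\langle\Phi',\Phi(t)\rangle$ is bounded and proportional to $e^{\mp t}$.
This forces $\Phi'=0$. We have proved our second result:

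\medskip\noindent
{\bf (B)} \emph{Each $\hat H_\xi$ is essentially self-adjoint on $\cal D$. The
equations $i\delta_\xi\psi=\hat H_\xi\psi$ have a unitary propagator which
implements the classical evolution and depends only on the initial and final
embeddings. Replacing the final embedding $X$ by $X\circ f$ multiplies it by
the natural action of $f$ on $\cal F$, for every $f\in{\rm Diff}\Sigma$.}
\medskip

In particular, $\psi[\tau]=U(X_\tau)\Phi$ solves a Tomonaga-Schwinger equation
in the literal sense, with the commuting derivatives $\delta/\delta\tau(x)$ of
section~2.

It remains to identify the representations $\rho_X$ and to compare them. We use
the deformation argument of Fulling, Narcowich and Wald \cite{FNW}. Keep a
neighbourhood of $X$ fixed, and deform the metric and $m^2$ in its past so that
the spacetime contains an ultrastatic region with $m^2=1$. On the static slices
of that region (\ref{VE}) gives $v_1=0$ from the start, so that $W=W^{(0)}$.
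There $|0\rangle$ is the ground state, which is a Hadamard state. The Hadamard
property is preserved by the evolution \cite{FNW,Wa}, and by (B) this state is
a vector in the irreducible representation $\rho_X$. Hence $\rho_X$ is the
Hadamard representation, which for closed $\Sigma$ is unique up to unitary
equivalence \cite{Wa}.

Now let $d\geq2$, and let $X$ and $X'$ be two embeddings, possibly into
different spacetimes. By Shale's theorem, $\rho_X$ and $\rho_{X'}$ are
equivalent if and only if the antilinear part of the zeroth-order operator
$W_XW_{X'}^{-1}$ is Hilbert-Schmidt. A classical operator of order $n$ with
non-zero principal symbol is Hilbert-Schmidt exactly when $n<-d/2$. The symbols
of order $0$ and $-1$ must therefore vanish. The symbol of order $0$ is
\[
 \tfrac12(\gamma-\gamma^{-1}),\qquad
 \gamma=\Big(\frac{h\,h^{ab}k_ak_b}{h'\,h'^{ab}k_ak_b}\Big)^{1/4}.
\]
It vanishes only if $h\,h^{ab}=h'h'^{ab}$. Taking determinants gives
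$h^{d-1}=h'^{\,d-1}$, and hence $h_{ab}=h'_{ab}$. The factors $W^{(0)}$ then
cancel. Modulo order $-2$, the antilinear part is now the difference of the two
operators (\ref{y}) of the first step. By (\ref{v0}) its symbol of order $-1$
is
\[
 \frac{i}{4|k|}\Big(\frac{(K^{ab}-K'^{ab})k_ak_b}{|k|^2}-(K-K')\Big).
\]
This vanishes only if $K_{ab}-K'_{ab}=(K-K')h_{ab}$. The trace gives
$(d-1)(K-K')=0$, and hence $K_{ab}=K'_{ab}$. Conversely, if both tensors agree,
the antilinear part has order $-2$ and is Hilbert-Schmidt for $d\leq3$. On
Einstein spacetimes with the same $\Lambda$ and $m^2$ one even has
$W_X=W_{X'}$.

Finally, (B) shows that $\rho_X$, composed with the classical evolution from
$X$ to $X'$, is equivalent to $\rho_{X'}$. The evolution is therefore
implementable in the fixed representation $\rho_X$ exactly when $\rho_X$ and
$\rho_{X'}$ are equivalent. A maximal globally hyperbolic Einstein spacetime is
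determined up to isometry by its data $(h_{ab},K_{ab})$ \cite{CG}. This gives
our third result:

\medskip\noindent
{\bf (C)} \emph{Let $d\geq2$. If $\rho_X$ and $\rho_{X'}$ are unitarily
equivalent, then $X$ and $X'$ induce the same $h_{ab}$ and $K_{ab}$. The
converse holds for $d\leq3$, and for all $d$ on Einstein spacetimes with the
same $\Lambda$ and $m^2$. In a maximal globally hyperbolic Einstein spacetime,
the evolution from $X$ to $X'$ is implementable in the fixed representation
$\rho_X$ if and only if $X'=\iota\circ X$ for an isometry $\iota$ which
preserves the time orientation.}
\medskip

The dependence on $K_{ab}$ is already visible in Helfer's symbol for the
Hadamard complex structure, Eq.~(8) of \cite{He}, which contains the same
combination as (\ref{v0}). He and Torre and Varadarajan \cite{TV2} concluded
that implementability fails generically; (C) identifies all exceptions.
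Giddings and Perkins \cite{GP} obtained the condition at order $0$ and left its
sufficiency open. By (C) it is not sufficient.

\section{Conclusion}

For a free scalar field, the consistency of the Tomonaga-Schwinger equations
does not have to be borrowed from full quantum gravity. It follows from the
classical integrability conditions (\ref{fb}) and (\ref{fv}), taken for all
values of the mass. The second of them allows one to make pair creation finite
for all lapses at once. The first identifies the remaining Schwinger term as
the exterior derivative of a renormalised zero-point energy.

The expectation of \cite{GK} that different foliations lead to inequivalent
theories can now be made precise. If the representation of the field is held
fixed, it is correct, and on maximal Einstein spacetimes only isometries are
exceptions. If the representation follows the hypersurface, all foliations give
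the same unitary evolution. The representation must then depend on $K_{ab}$ as
well as on $h_{ab}$. Two semiclassical branches with different extrinsic
curvatures at the same three-metric, such as those of $S_0$ and $-S_0$ where
$K_{ab}\neq0$, thus carry inequivalent representations. No assignment of one
irreducible representation to each three-metric can contain the Hadamard states
of both.

These results concern free scalar matter on a closed space, at the order of the
expansion at which (\ref{TS}) appears. The solution $S_0$ is taken as given,
and neither the gravitational prefactor nor the higher orders are treated. The
solutions in (B) live on the embeddings of each classical spacetime. If one
wants them to be single-valued on the space of three-metrics, one obtains
further conditions on the state whenever two embeddings induce the same metric.
Whether the construction extends to interacting fields remains open.

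\end{document}
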